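\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rc}{\check{R}}
\newenvironment{proof}{\noindent\textbf{Proof\ }}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Parameter Groups\\ of the Yang-Baxter Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brubaker, Bump and Friedberg gave a Yang-Baxter equation with parameter group $\GL(2,\C)\times\GL(1,\C)$. Their R-matrix is regular and dualizable. We show that a connected linear algebraic group effectively parametrizes a solution with these two properties if and only if it has a closed subgroup of codimension one. Thus $\GL(m,\C)$ occurs for every $m$. Without dualizability every connected linear algebraic group occurs. We also prove that for every regular solution, suitably normalized, each eigenvalue of each row transfer matrix is a character times a product of matrix coefficients of two-dimensional representations. The groups that can be detected in the spectrum are exactly those whose Lie algebra embeds in a sum of copies of $\mathfrak{sl}_2$. These classifications extend to holomorphic solutions near the identity of any complex Lie group.
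\end{abstract}

Let $V$ be a finite-dimensional complex vector space and $G$ a group. A map $R$ from $G$ to $\End(V\otimes V)$ satisfies the \emph{parametrized Yang-Baxter equation} if
\begin{equation}\label{ybe}
R_{12}(g)\,R_{13}(gh)\,R_{23}(h)=R_{23}(h)\,R_{13}(gh)\,R_{12}(g),
\end{equation}
where the subscripts indicate the factors of $V\otimes V\otimes V$ on which $R$ acts. Such a map defines a lattice model with commuting row transfer matrices $T(g)$. In the familiar examples $G$ is abelian. For the free-fermionic six-vertex model, Korepin, Bogoliubov and Izergin~\cite{KBI} recorded a solution with $G=\SL(2)$, and Brubaker, Bump and Friedberg~\cite{BBF} obtained an injective one with $G=\GL(2)\times\GL(1)$. In this paper we determine which groups can occur.

The question needs some conditions, since (\ref{ybe}) has trivial solutions. Any family of diagonal matrices is one. We therefore ask that $R$ be \emph{regular}, meaning that $R(1)$ is the flip $P$. If $\rho$ is a representation of $G$ on $V$, then $(\rho(g)\otimes1)P(\rho(g)\otimes1)^{-1}$ is a regular solution, but its transfer matrices are constant. We therefore ask that $R$ be \emph{effective}, meaning that every direction in $G$ changes the transfer matrices by more than a scalar. Finally $R$ is \emph{dualizable} if its partial transpose is generically invertible. This is the usual condition that allows one to reverse a line of the lattice. The solution of~\cite{BBF} is regular and dualizable, and it is effective on $\SL(2)$.

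We will show in Theorem~\ref{main} that a connected linear algebraic group has a solution with all three properties if and only if it has a closed subgroup of codimension one. The groups that occur include $\GL(m)$, $\operatorname{GSp}(2m)$, all proper parabolic subgroups of reductive groups, and all nontrivial connected solvable groups. The solutions are explicit, polynomial and injective. They come from Theorem~\ref{fermion}, which extends the theorem of~\cite{BBF} from $\C$ to any finite-dimensional commutative algebra, together with its automorphisms.

Our solutions for $\GL(m)$ use nilpotent elements, and most of the group is visible only in the nilpotent parts of the transfer matrices. One may ask whether another construction could avoid this. It cannot. We will prove in Theorem~\ref{factor} that for \emph{every} regular solution, after a normalization, each eigenvalue of each row transfer matrix has the form
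\begin{equation}\label{product}
\lambda(g)=\chi(g)\prod_{s}Q_s\bigl(a_s(g),b_s(g)\bigr)
\end{equation}
up to a constant. Here $\chi$ is a character, the $Q_s$ are homogeneous polynomials, and the $(a_s,b_s)$ are the top rows of finitely many two-dimensional representations that depend only on $R$. No dualizability, reference state or Bethe Ansatz is assumed. In this sense $\GL(2)$ accounts for all the noncommutativity that the spectrum can see. In Section~\ref{local} we remove the hypothesis that $G$ and $R$ are algebraic from the classification. We classify the groups and the shape of the eigenvalues; we do not classify the R-matrices themselves.

The free-fermionic solution has been related to quantum groups by Buciumas~\cite{Buc} and by Brubaker, Bump and Gustafsson~\cite{BBG}. Naprienko~\cite{Nap} and Bump and Naprienko~\cite{BN} showed that the rest of the six-vertex model is governed by a groupoid. In~\cite{Nap} the free-fermionic solutions are described as the only examples with a noncommutative parameter group. Corcoran and de Leeuw~\cite{CdL} classified the regular solutions with $\dim V=2$. Factorizations resembling (\ref{product}) are known for particular models in the theory of Baxter's $Q$-operators; see Derkachov and Manashov~\cite{DM}. We borrow two ideas. One is the passage from a linear solution to its exterior algebra, familiar for the Burau representation (Kauffman and Saleur~\cite{KS}). The other is the rigidity of renormalized R-matrices when $R(1)=P$, due to Kang, Kashiwara, Kim and Oh~\cite{KKKO}, of which Lemma~\ref{hyper} is a variant.

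\section{Regular Solutions}\label{defs}

We work over $\C$. Let $G$ be a connected algebraic group of positive dimension, not assumed linear unless we say so. Let $N=\dim V$ and $E=\End(V)$. A \emph{solution} is a rational map $R$ from $G$ to $\End(V\otimes V)$ satisfying (\ref{ybe}). It is \emph{regular} if it is defined at $1$ and $R(1)=P$. Then $R(g)$ is invertible for generic $g$. With $\Rc=RP$, equation (\ref{ybe}) becomes
\begin{equation}\label{braid}
\Rc_{12}(g)\,\Rc_{23}(gh)\,\Rc_{12}(h)=\Rc_{23}(h)\,\Rc_{12}(gh)\,\Rc_{23}(g).
\end{equation}
The solution is \emph{dualizable} if for generic $g$ the transpose of $R(g)$ in one (equivalently, either) factor is invertible. This means that $\Rc(g)$ has rank $N^2$ as a tensor in $E\otimes E$.

Let $R$ be regular and put $Y(g)=\Rc(g)\Rc(g^{-1})$. Taking $h=g^{-1}$ in (\ref{braid}) gives $Y(g)\otimes1=1\otimes Y(g^{-1})$. So $Y(g)\in1\otimes E$, and replacing $g$ by $g^{-1}$ shows that $Y(g)\in E\otimes1$. Therefore
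\begin{equation}\label{unit}
\Rc(g)\Rc(g^{-1})\ \text{is a scalar.}
\end{equation}

An \emph{L-operator} on a finite-dimensional space $W$ is a rational map $L$ from $G$ to $\End(V\otimes W)$ such that, on $V\otimes V\otimes W$,
\begin{equation}\label{rll}
R_{12}(g)\,L_1(gx)\,L_2(x)=L_2(x)\,L_1(gx)\,R_{12}(g).
\end{equation}
This is unaffected if $R$ or $L$ is multiplied by a nonzero rational function. The \emph{entries} of $L(g)$ are the operators $L(g)[a]=\tr_V(aL(g))$ on $W$, for $a\in E$. By (\ref{rll}) the \emph{transfer matrices} $T(g)=L(g)[1]$ commute. An \emph{eigenvalue} of $T$ is a rational function $\lambda$ such that $T(g)v=\lambda(g)v$ for some $v\neq0$ independent of $g$. These are the diagonal entries in a simultaneous triangular form.

If $L$ and $L'$ are L-operators on $W$ and $W'$, their product is one on $W\otimes W'$. So for $z_1,\cdots,z_n\in G$ we have the L-operator
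\begin{equation}\label{row}
L(g)=R_{01}(gz_1^{-1})\cdots R_{0n}(gz_n^{-1})
\end{equation}
on $V^{\otimes n}$. Its transfer matrix is the \emph{row transfer matrix} $T(g;z)$. We write $T_n(g)$ when all $z_j=1$. Then $T_n(1)$ is a cyclic shift. For $X\in\Lie(G)$ and $n\geqslant2$ the \emph{Hamiltonian} is
\begin{equation}\label{ham}
H_n(X)=dT_n(X)\,T_n(1)^{-1}=\sum_{j\bmod n}d\Rc(X)_{j,j+1}.
\end{equation}
We call $R$ \emph{effective} if for every $X\neq0$ some $H_n(X)$ is not a scalar. We call it \emph{spectrally effective} if for every $X\neq0$ some $H_n(X)$ has two distinct eigenvalues.

\begin{theorem}\label{main}
Let $G$ be a connected linear algebraic group of positive dimension.
\begin{enumerate}
\item[(i)] $G$ has an effective regular solution.
\item[(ii)] $G$ has an effective, regular, dualizable solution if and only if it has a closed subgroup of codimension one.
\item[(iii)] $G$ has a spectrally effective regular solution if and only if for some $k$ there is a homomorphism $G\to\PGL(2)^k$ with finite kernel.
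\end{enumerate}
In each case the solution may be taken to be polynomial and injective, and in (iii) it may be taken to be dualizable.
\end{theorem}

If $B$ is a closed subgroup of codimension one in such a group, then $B\backslash G$ is a rational curve and the action of $G$ extends to its completion $\mathbb{P}^1$. Conversely, if $G$ acts nontrivially on $\mathbb{P}^1$ then some stabilizer has codimension one. So the condition in (ii) says that there is a nontrivial homomorphism $G\to\PGL(2)$. It fails exactly when $G$ is perfect and has no quotient $\PGL(2)$.

We will construct the solutions in the next section, and prove that the conditions are necessary in Section~\ref{obstruct}.

\section{Free Fermions over a Commutative Algebra}\label{construct}

Let $U$ be a finite-dimensional vector space, $\A\subset\End(U)$ a commutative subalgebra containing $1$, and $\Gamma$ the normalizer of $\A$ in $\GL(U)$. We write elements of $\Gamma\ltimes\SL(2,\A)$ as $\gamma x$, so that $(\gamma x)(\delta y)=\gamma\delta\cdot x^\delta y$ with $x^\delta=\delta^{-1}x\delta$.

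Let $V=\Lambda U$ be the exterior algebra, on which $\Gamma$ acts. We identify $V^{\otimes n}$ with $\Lambda(U^{\oplus n})$ by the exterior product. Then $\Lambda(S\oplus S')=\Lambda S\otimes\Lambda S'$ for linear maps $S$ and $S'$. If $x=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL(2,\A)$ and $a$ is invertible, define
\[
S(x)=a^{-1}\begin{pmatrix}1&b\\-c&1\end{pmatrix}\in\End(U\oplus U),\qquad
\Rc(x)={\det}_U(a)\,\Lambda S(x).
\]

\begin{theorem}\label{fermion}
The map $\Rc$ extends to a polynomial map on $\SL(2,\A)$, and
\[
R(\gamma x)=(\gamma\otimes1)\,\Rc(x)P\,(\gamma\otimes1)^{-1}
\]
satisfies (\ref{ybe}) on $\Gamma\ltimes\SL(2,\A)$, with $R(1)=P$. The matrix $R(\gamma x)$ is never zero, and the line through it determines $x\gamma^{-1}\in\GL(U\oplus U)$.
\end{theorem}

If $U=\C$ we get the six-vertex weights $a_1=a$, $a_2=d$, $b_1=-c$, $b_2=b$, $c_1=\gamma^{-1}$, $c_2=\gamma$. Together with their scalar multiples these form the group $\GL(2)\times\GL(1)$ of~\cite{BBF}.

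\medskip
\begin{proof}
The graph of $S(x)$ is the image of the injective map
\[
(w,u)\longmapsto(aw-bu,\ u,\ w,\ du-cw)
\]
from $U^2$ to $U^4$, and $(w,u)\mapsto(aw-bu,u)$ has determinant $\det_U(a)$. So the matrix coefficients of $\Rc(x)$ are, up to sign, the maximal minors of the displayed map. They are therefore polynomials in $x$ with no common zero. Similarly $R(\gamma x)P=(\gamma\otimes1)\Rc(x)(1\otimes\gamma^{-1})$ gives the Pl\"ucker coordinates of the subspace of all $(aw-bu,\gamma u,\gamma w,du-cw)$. This subspace determines $x\gamma^{-1}$.

Next we prove (\ref{braid}) for $x,y\in\SL(2,\A)$. Denote the entries of $y$ by $a',b',\cdots$ and those of $xy$ by $a'',b'',\cdots$. Since $\SL(2,\A)$ is connected we may assume that $a,a',a''$ are invertible. It is enough to show that
\[
S_{12}(x)S_{23}(xy)S_{12}(y)=S_{23}(y)S_{12}(xy)S_{23}(x)
\]
on $U\oplus U\oplus U$. After multiplication by $aa'a''$ the two sides are
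\[
\begin{pmatrix}
a''-bc'&a''b'+b&a'bb''\\ -ca''-c'&1-ca''b'&a'b''\\ ac'c''&-ac''&aa'
\end{pmatrix},\qquad
\begin{pmatrix}
aa'&a'b''&a'bb''\\ -ac''&1-ca''b'&a''b'+b\\ ac'c''&-ca''-c'&a''-bc'
\end{pmatrix}.
\]
They agree because $a''-bc'=aa'$, $a''b'+b=a'b''$ and $ca''+c'=ac''$. The last two identities use $\det y=1$ and $\det x=1$.

Finally $R(x^\delta)=(\delta\otimes\delta)^{-1}R(x)(\delta\otimes\delta)$. Hence the two sides of (\ref{ybe}) for $(\gamma x,\delta y)$ are the conjugates by $\gamma\delta\otimes\delta\otimes1$ of the two sides for $(x^\delta,y)$.
\end{proof}

\begin{lemma}\label{dual}
If $a,b,c,d$ are invertible, then so is the partial transpose of $R(\gamma x)$.
\end{lemma}

\begin{proof}
We may take $\gamma=1$. Let $I\subset E$ be the smallest subspace such that $\Rc=\Rc(x)$ lies in $I\otimes E$. We must show that $I=E$. Let $e(u)$ be exterior multiplication by $u\in U$, let $i(\phi)$ be contraction with $\phi\in U^*$, and let $\sigma=\Lambda(-1)$. Exterior multiplication by $(u,u')$ on $V\otimes V$ is $e(u)\otimes1+\sigma\otimes e(u')$, and similarly for contraction. Since $S(x)(0,u)=(a^{-1}bu,a^{-1}u)$,
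\[
(e(a^{-1}bu)\otimes1)\Rc=\Rc(\sigma\otimes e(u))-(\sigma\otimes e(a^{-1}u))\Rc .
\]
Multiply on the left by $\sigma\otimes\sigma$, which commutes with $\Rc$. The right-hand side then lies in $I\otimes E$. As $b$ is invertible, $\sigma e(w)I\subset I$ for all $w\in U$.

In the same way $(\phi,\phi c^{-1})\circ S(x)=(0,\psi)$ for some $\psi$, so
\[
(i(\phi)\otimes1)\Rc=\Rc(\sigma\otimes i(\psi))-(\sigma\otimes i(\phi c^{-1}))\Rc
\]
and $\sigma i(\phi)I\subset I$. The operators $\sigma e(w)$ and $-\sigma i(\phi)$ satisfy the relations of the Clifford algebra of $U\oplus U^*$, so they generate $E$. Thus $I$ is a left ideal. Since $d$ is invertible, so is $\Rc$, and the elements of $I$ have no common kernel. Therefore $I=E$.
\end{proof}

\begin{lemma}\label{oneparticle}
Let $X=\left(\begin{smallmatrix}p&q\\r&-p\end{smallmatrix}\right)\in\mathfrak{sl}_2(\A)$. If $H_3(X)$ is a scalar then $X=0$. If $H_3(X)$ has only one eigenvalue then $p,q,r$ are nilpotent.
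\end{lemma}

\begin{proof}
By (\ref{ham}), $H_3(X)-3\tr_U(p)$ is zero on $\Lambda^0(U^{\oplus3})$. On $\Lambda^1(U^{\oplus3})=U\otimes\C^3$ it is $-2p\otimes1+q\otimes\tau-r\otimes\tau^{-1}$, where $\tau$ is a cyclic shift. This is the direct sum of the three commuting operators $-2p+\zeta q-\zeta^{-1}r$ with $\zeta^3=1$, whose linear span contains $p$, $q$ and $r$.
\end{proof}

We may now prove the existence statements in Theorem~\ref{main}. Let $\pi:G\to\PGL(2)$ be any homomorphism, and let $\rho$ be a faithful representation of $G$ on a space $F$. Let $\tilde G$ be the group of pairs $(g,s)$ where $s\in\SL(2)$ lies over $\pi(g)$. Take
\[
U=\C^2\otimes(F\oplus F),\qquad \A=\C\oplus J,\qquad \gamma(g,s)=s\otimes(\rho(g)\oplus1),
\]
where $J$ consists of the elements $\nu(t)=1\otimes\left(\begin{smallmatrix}0&t\\0&0\end{smallmatrix}\right)$ with $t\in\End(F)$. Then $J^2=0$ and $\gamma^{-1}\nu(t)\gamma=\nu(\rho(g)^{-1}t)$. Regarding $s$ as an element of $\SL(2,\A)$, put
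\begin{equation}\label{cocycle}
x(g,s)=\begin{pmatrix}1&\nu(\rho(g)^{-1})\\0&1\end{pmatrix}s\begin{pmatrix}1&-\nu(1)\\0&1\end{pmatrix}.
\end{equation}
The map $(g,s)\mapsto\gamma(g,s)x(g,s)$ is a homomorphism from $\tilde G$ to $\Gamma\ltimes\SL(2,\A)$. Indeed it is the conjugate by $\left(\begin{smallmatrix}1&\nu(1)\\0&1\end{smallmatrix}\right)$ of the homomorphism $(g,s)\mapsto\gamma(g,s)\,s$.

Replacing $s$ by $-s$ changes the signs of $\gamma$ and $x$. This does not change $R(\gamma x)$, because $S(-x)=\operatorname{diag}(-1,1)\,S(x)\operatorname{diag}(1,-1)$ and $\dim U$ is even. So Theorem~\ref{fermion} gives a regular polynomial solution $R_\pi$ on $G$.

The map $R_\pi$ is injective, even up to scalars. For if $x\gamma^{-1}=x'\gamma'^{-1}$, then $\varepsilon=\gamma'^{-1}\gamma$ satisfies $\operatorname{diag}(\varepsilon,\varepsilon)=x'^{-1}x\in\SL(2,\A)$. So $\varepsilon\in\A$ and $\varepsilon^2=1$, whence $\varepsilon=\pm1$ and $\rho(g)=\rho(g')$.

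Conjugation by $\gamma$ in the auxiliary space does not change the trace of (\ref{row}), so $T_n(\gamma x)=T_n(x)$. The derivative of (\ref{cocycle}) along $X\in\Lie(G)$ is conjugate to
\[
d\pi(X)-\begin{pmatrix}0&\nu(d\rho(X))\\0&0\end{pmatrix},
\]
which is nonzero if $X\neq0$. By Lemma~\ref{oneparticle}, $R_\pi$ is effective, and $H_3(X)$ has two distinct eigenvalues whenever $d\pi(X)\neq0$. Taking $\pi$ trivial proves (i).

If $\pi$ is nontrivial, we may conjugate it so that all four entries of $s$ are nonzero for generic $g$. Since $x\equiv s$ modulo $J$, Lemma~\ref{dual} shows that $R_\pi$ is dualizable. This proves existence in (ii). For (iii), take the tensor product of these solutions over the nontrivial components $\pi$ of the given homomorphism. It is regular, injective and dualizable. The eigenvalues of its Hamiltonians are the sums of those of the factors, so it is spectrally effective.

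If $\pi$ lifts to $\SL(2)$, the factor $\C^2$ may be omitted. For example, let $G=\GL(m)$ and $F=\C^m$, and let $s$ be a fixed generic conjugate of $\operatorname{diag}(\det g,\det g^{-1})$. We obtain an injective, effective, regular, dualizable solution with parameter group $\GL(m)$ and $\dim V=4^m$.

\section{Zeros of Eigenvalues}\label{zeros}

In this section $R$ is any regular solution. We will show that the eigenvalues of transfer matrices vanish along cosets of subgroups of codimension one.

Let $e_i$ be a basis of $E$. Define operators $\Phi^i(g)$ on $E$ by
\[
R(g)^{-1}(1\otimes a)R(g)=\sum_ie_i\otimes\Phi^i(g)a,
\]
and let $\Phi(g)=\sum e_i\otimes\Phi^i(g)\in\End(V\otimes E)$. The $\Phi^i(g)$ preserve the line $\C1$. Since $R(1)=P$, the $\Phi^i(1)$ map $E$ into $\C1$. By (\ref{ybe}), $R_{23}(h)R_{13}(g)$ is the conjugate of $R_{13}(g)R_{23}(h)$ by $R_{12}(gh^{-1})$, which commutes with $1\otimes1\otimes a$. Conjugating $1\otimes1\otimes a$ by the inverses of these two products gives
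\begin{equation}\label{exchange}
\Phi_1(g)\Phi_2(h)=R_{12}(gh^{-1})\,\Phi_2(h)\Phi_1(g)\,R_{12}(gh^{-1})^{-1}.
\end{equation}
Choose a composition series $\C1=E_0\subset E_1\subset\cdots\subset E_r=E$ for the family of all $\Phi^i(g)$ with $g$ near $1$. Thus $r\leqslant N^2-1$.

\begin{lemma}\label{hyper}
For $1\leqslant s\leqslant r$ there is an irreducible hypersurface $B_s\subset G$ through $1$ such that $\Phi^i(g)E_s\subset E_{s-1}$ for all $i$ and all $g\in B_s$ near $1$.
\end{lemma}

\begin{proof}
In this proof $\Phi$ denotes the operator induced on $V\otimes M$, where $M=E_s/E_{s-1}$. It satisfies (\ref{exchange}), and $\Phi(1)=0$. If it is identically zero then any hypersurface through $1$ will do, so assume that it is not. Call $C=\sum e_i\otimes C^i$ a \emph{limit} if $C\neq0$ and $C=\lim t_k\Phi(g_k)$ for some $t_k\in\C$ and $g_k\to1$. Limits exist by compactness of the unit sphere. We will show that any two are proportional.

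If $C$ is a limit then (\ref{exchange}) gives, for $h$ near $1$,
\begin{equation}\label{limit}
C_1\Phi_2(h)=R_{12}(h^{-1})\,\Phi_2(h)C_1\,R_{12}(h^{-1})^{-1}.
\end{equation}
So the products $C^i\Phi^j(h)$ span the same space as the products $\Phi^j(h)C^i$. Hence the common kernel of the $C^i$ and the sum of their images are invariant subspaces of $M$. Since $M$ is irreducible, the first is $0$ and the second is $M$.

Let $C'$ be another limit. Letting $h\to1$ in (\ref{limit}) and using $R(1)=P$ gives $C_1C_2'=C_1'C_2$, that is, $C^iC'^j=C'^iC^j$. If $\sum_j C^jm_j=0$ with $m_j\in M$, it follows that every $C^i$ kills $\sum_j C'^jm_j$, which is therefore zero. So there is a well-defined $\theta\in\End(M)$ with $C'^j=\theta C^j$ for all $j$. Comparing (\ref{limit}) for $C'$ with $\theta$ times (\ref{limit}) for $C$, we get $[\theta,\Phi^j(h)]\,C^i=0$ for all $i,j$. Thus $\theta$ commutes with every $\Phi^j(h)$, and it is a scalar by Schur's lemma.

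Now let $\ell$ be a linear form with $\ell(C)\neq0$, and let $f=\ell\circ\Phi$. This is a nonzero rational function, defined and vanishing at $1$. Near $1$, if $f(g)=0$ then $\Phi(g)=0$, since otherwise there would be a limit killed by $\ell$. Take $B_s$ to be a component through $1$ of the zero divisor of $f$.
\end{proof}

The hypersurfaces $B_1,\cdots,B_r$ are now fixed. They depend only on $R$.

\begin{proposition}\label{coset}
Let $L$ be an L-operator, and let $v$ be an eigenvector of its transfer matrix with eigenvalue $\lambda\not\equiv0$. Let $Z$ be an irreducible component of the zero divisor of $\lambda$. Suppose that at some point of $Z$ the operator $L$ is defined and its entries do not all kill $v$. Then for some $s$, $B_s$ is a subgroup of $G$ and $Z$ is a coset $B_sx$.
\end{proposition}

\begin{proof}
Let $x$ be a generic point of $Z$. Then $x$ lies on no other component of the divisor of $\lambda$, and the linear map $m:E\to W$ given by $m(a)=L(x)[a]v$ is defined and nonzero. By (\ref{rll}),
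\[
L_2(x)L_1(gx)=R_{12}(g)\,L_1(gx)L_2(x)\,R_{12}(g)^{-1}
\]
for $g$ near $1$. Multiply by $1\otimes a$, take the trace over $V\otimes V$ and apply the result to $v$. We obtain
\begin{equation}\label{key}
\lambda(gx)\,m(a)=\sum_iL(gx)[e_i]\;m\bigl(\Phi^i(g)a\bigr).
\end{equation}
Now $m(1)=\lambda(x)v=0$. So there is an $s\geqslant1$ such that $m(E_{s-1})=0$ but $m(a)\neq0$ for some $a\in E_s$. For this $a$, Lemma~\ref{hyper} shows that the right-hand side of (\ref{key}) vanishes when $g\in B_s$ is near $1$. Hence $\lambda$ vanishes on $B_sx$ near $x$, and $B_sx=Z$.

The finitely many closed sets $\{x\in Z:B_sx\subset Z\}$ thus cover a dense subset of $Z$, so one of them is $Z$. For this $s$ we have $B_s=Zx^{-1}$ for every $x\in Z$. If $b\in B_s$ and $x\in Z$ then $bx\in Z$, so $B_sb^{-1}=Z(bx)^{-1}=B_s$. Therefore $B_s$ is a subgroup.
\end{proof}

The next lemma verifies the hypothesis on $v$ for a row of the lattice.

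\begin{lemma}\label{kernel}
There is a Zariski open neighborhood of $(1,\cdots,1)$ in $G^n$ whose points $z$ have the following property. Let $R'$ be the product of $R$ with a nonzero rational function, and form $L$ from $R'$ by (\ref{row}). If $R'$ is defined and nonzero at every $xz_j^{-1}$, then the entries of $L(x)$ have no common kernel.
\end{lemma}

\begin{proof}
If $g=1$ and all $z_j=1$, then (\ref{row}) is a cyclic permutation. Its entries remove a basis vector from one end of a tensor and insert one at the other end, so products of $n$ entries give all matrix units of $\End(V^{\otimes n})$. This spanning condition is open. Thus for $z$ in a Zariski open neighborhood of $(1,\cdots,1)$, the space $V^{\otimes n}$ is irreducible under the entries of the $L(g)$ with $g$ generic. Rescaling $R$ does not affect this. By (\ref{rll}) the common kernel of the entries of $L(x)$ is invariant under these operators. So it is enough to show that $L(x)\neq0$.

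Suppose that $R'(h)$ is defined and nonzero, and let $K$ be the space of $u\in V$ with $R'(h)(u\otimes V)=0$. For generic $k$, equation (\ref{ybe}) and the invertibility of $R(k)$ show that $R'_{12}(h)R_{13}(hk)$ kills $K\otimes V\otimes V$. So $R(g)$ preserves $K\otimes V$ for generic $g$, and hence so does $R(1)=P$. Since $K\neq V$, this forces $K=0$. Thus for each $j$, the operators on the auxiliary space obtained by taking matrix coefficients of $R'_{0j}(xz_j^{-1})$ in the $j$-th factor have no common kernel. Some product of them, one for each $j$, is therefore nonzero, and so $L(x)\neq0$.
\end{proof}

\section{Factorization of Eigenvalues}

In this section we prove the product formula (\ref{product}).

\begin{theorem}\label{factor}
Let $R$ be a regular solution on a connected linear algebraic group $G$. After replacing $G$ by a connected finite cover and multiplying $R$ by a rational function, $R$ is polynomial and the following holds. There are at most $N^2-1$ homomorphisms $\rho_s:G\to\SL(2)$, with top rows $(a_s,b_s)$, such that for all $n$ and all $z\in G^n$, every eigenvalue of $T(g;z)$ is a constant multiple of
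\[
\chi(g)\prod_sQ_s\bigl(a_s(g),b_s(g)\bigr)
\]
for some character $\chi$ of $G$ and some homogeneous polynomials $Q_s$.
\end{theorem}

For example, for the six-vertex solution on $\SL(2)$ the eigenvalues of $T_2$ are $a^2+b^2$, $c^2+d^2$ and $(b\pm a)(d\mp c)$. Regularity cannot be omitted, as the diagonal solutions show.

We will use two facts about a connected linear algebraic group: it has a connected finite cover whose coordinate ring is factorial~\cite{KKLV}, and every unit of its coordinate ring is a constant times a character~\cite{KKV}.

\medskip
\begin{proof}
Pass to a cover with factorial coordinate ring, and rescale $R$ so that its matrix coefficients are coprime polynomials. The scaling factor is a unit at $1$, so we may keep $R(1)=P$. The zero set of $R$ now has codimension at least two.

Let $\lambda\not\equiv0$ be an eigenvalue of $T(g;z)$. It is a polynomial on $G$. We claim that every component of its zero set is a coset $B_sx$, where $B_s$ is a subgroup. For $z$ in the open set of Lemma~\ref{kernel} this follows from Proposition~\ref{coset}.

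In general, choose points $z^{(k)}$ of that open set converging to $z$. We may write $T(g;z)=\sum f_\alpha(g)T_\alpha(z)$ with finitely many linearly independent polynomials $f_\alpha$. The $T_\alpha(z)$ commute and are continuous in $z$, so their joint spectrum is continuous in $z$. Hence $\lambda$ is a limit, in the span of the $f_\alpha$, of eigenvalues $\lambda_k\not\equiv0$ of $T(g;z^{(k)})$. Suppose $\lambda(x)=0$. By Hurwitz's theorem, applied on a disc through $x$ on which $\lambda\not\equiv0$, there are zeros $x_k$ of $\lambda_k$ converging to $x$. Along a subsequence, $\lambda_k$ vanishes on $B_sx_k$ for one fixed subgroup $B_s$. So $\lambda$ vanishes on $B_sx$. Taking $x$ on only one component proves the claim.

For each $B_s$ that is a subgroup, the right action of $G$ on $B_s\backslash G\subset\mathbb{P}^1$ gives a homomorphism $G\to\PGL(2)$. Choose coordinates in which the base point is the row vector $[1:0]$. On a further connected finite cover these homomorphisms lift to $\rho_s:G\to\SL(2)$. The orbit map $g\mapsto[a_s(g):b_s(g)]$ is a submersion, so the preimage of each coset $B_sx$ is the zero divisor of a linear form in $a_s$ and $b_s$. Dividing $\lambda$ by a product of such forms leaves a unit, which is a constant times a character.
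\end{proof}

\section{Obstructions}\label{obstruct}

We return to a regular solution $R$ on a connected algebraic group $G$, which need not be linear.

\begin{proposition}\label{needs}
If $R$ is dualizable and $N\geqslant2$, then $G$ has a closed subgroup of codimension one.
\end{proposition}

\begin{proof}
We will produce an eigenvalue to which Proposition~\ref{coset} applies. Define $\Psi(g)=\sum e_i\otimes\Psi^i(g)$ by
\[
R(g)(1\otimes a)R(g)^{-1}=\sum_ie_i\otimes\Psi^i(g)a.
\]
Conjugating $1\otimes1\otimes a$ by the two sides of (\ref{ybe}) shows that $\Psi$ is an L-operator on $E$. The $\Psi^i(g)$ preserve $\C1$. Moreover $\Psi^i(1)a$ is the coefficient of $e_i$ in $a$, times $1$. So the $\Psi^i(1)$ map $E$ into $\C1$ and have no common kernel. If we write $E=V\otimes V^*$, then $\Psi(g)$ is the product of $R(g)$ and a partial transpose of $R(g)^{-1}$. By (\ref{unit}) and dualizability it is generically invertible.

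Choose $z$ such that $\Psi(z)$ and $R(z^{-1})$ are defined and invertible. Consider the L-operator $L(g)=R_{01}(gz^{-1})\Psi_{0E}(g)$ on $W=V\otimes E$. The entries of $L(1)$ have no common kernel, since $R(z^{-1})$ is invertible. The transfer matrix acts on the nonzero quotient $V\otimes(E/\C1)$, and there $T(1)=0$. On the other hand
\[
T(z)=\tr_0\bigl(P_{01}\Psi_{0E}(z)\bigr)=\Psi_{1E}(z)
\]
is invertible. So $T$ has an eigenvalue with $\lambda(1)=0$ and $\lambda(z)\neq0$. By Proposition~\ref{coset}, a component through $1$ of its zero divisor is a subgroup.
\end{proof}

Consider the elements of $[G,G]$ that act trivially on $B_s\backslash G$ for every $s$ such that $B_s$ is a subgroup. They form a closed normal subgroup. Let $G_0$ be its identity component.

\begin{proposition}\label{invisible}
If $X\in\Lie(G_0)$, then every $H_n(X)$ has only one eigenvalue.
\end{proposition}

\begin{proof}
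Let $\lambda$ and $\mu$ be eigenvalues of $T_n$. Both are defined and nonzero at $1$. Let $Z$ be a component of the divisor of $\lambda/\mu$. Rescale $R$ so that it is defined and nonzero at the generic point of $Z$. This does not change $\lambda/\mu$, and one of the two rescaled eigenvalues vanishes on $Z$. By Lemma~\ref{kernel} and Proposition~\ref{coset}, $Z$ is a coset of a subgroup $B_s$. Since $1\notin Z$ and $G_0\subset B_s$, it does not meet $G_0$. So $\lambda/\mu$ restricts to a unit on $G_0$.

The group $G$ is the product of its center and its largest connected linear subgroup (Rosenlicht~\cite{Ros}). So $[G,G]$ is the derived group of a connected linear group, and its radical is unipotent. The radical of its connected normal subgroup $G_0$ is then unipotent too, and $G_0$ has no nontrivial characters. Therefore $\lambda/\mu$ is constant on $G_0$. Since the eigenvalues of $H_n(X)$ are the numbers $d\lambda(X)/\lambda(1)$, they are all equal.
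\end{proof}

We may now conclude the proof of Theorem~\ref{main}. An effective solution has $N\geqslant2$, so Proposition~\ref{needs} gives necessity in (ii). If $R$ is spectrally effective then $G_0$ is trivial by Proposition~\ref{invisible}. Each action on $B_s\backslash G$ is given by a homomorphism to $\PGL(2)$. The linear group $G/[G,G]$ is a product of additive and multiplicative groups, each of which embeds in $\PGL(2)$. Together these give a homomorphism $G\to\PGL(2)^k$ with finite kernel, proving necessity in (iii).

\section{Arbitrary Lie Groups}\label{local}

Let $\mathfrak{g}\neq0$ be a finite-dimensional complex Lie algebra. By a \emph{local solution} we mean a holomorphic map $R$, defined near the identity of a Lie group with Lie algebra $\mathfrak{g}$, that satisfies (\ref{ybe}) and $R(1)=P$. The definitions of Section~\ref{defs} and the relation (\ref{unit}) apply without change.

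\begin{theorem}\label{lie}
The Lie algebra $\mathfrak{g}$ always has an effective local solution. It has an effective dualizable one if and only if it has a subalgebra of codimension one. It has a spectrally effective one if and only if it embeds in $\mathfrak{sl}_2^{\oplus k}$ for some $k$.
\end{theorem}

We will reduce to the algebraic case by Weil's theorem~\cite{Weil}, \cite{Zai}. Suppose that $*$ is an associative rational composition law on an irreducible variety $Y$, and that $(p,q)\mapsto(p,p*q)$ and $(p,q)\mapsto(p*q,q)$ are birational. The theorem states that there are a connected algebraic group $G$ and a birational map $\varphi$ from $G$ to $Y$ such that $\varphi(gh)=\varphi(g)*\varphi(h)$ generically.

\begin{lemma}\label{weil}
Let $R$ be a local solution. There are a connected algebraic group $G$, possibly trivial, a regular solution $R'$ on $G$ and a local homomorphism $\iota$ to $G$ with Zariski dense image, such that $R$ is a scalar function times $R'\circ\iota$.
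\end{lemma}

\begin{proof}
For $p,q\in\End(V\otimes V)$ consider the linear equation $p_{12}y_{23}q_{12}=q_{23}y_{12}p_{23}$ in $y$. When $p=q=1$ its solutions are the scalars. So Cramer's rule gives a rational composition law $*$ on $\PGL(V\otimes V)$, defined at $(1,1)$, such that for $p,q$ near $1$ any nonzero solution $y$ represents $p*q$. Let $r(g)$ be the class of $\Rc(g)$. By (\ref{braid}) and (\ref{unit}), near the identity
\[
r(gh)=r(g)*r(h),\qquad r(g^{-1})=r(g)^{-1}.
\]
Let $Y$ be the Zariski closure of $r(\Omega)$, where $\Omega$ is a small connected neighborhood of the identity. Since $r$ is holomorphic, $Y$ is irreducible and independent of $\Omega$. By density, $Y$ is stable under inversion and $*$ is an associative rational law on $Y$ with $(p*q)*q^{-1}=p$ and $p^{-1}*(p*q)=q$. So Weil's theorem provides $G$ and $\varphi$.

Fix a generic $h\in G$ and let $p=\varphi(h)$. Then $\varphi$ is an isomorphism near $h$. The law $*$ is defined at $(p,p^{-1})$ and $(1,p)$, with values $1$ and $p$, since this holds for $p\in r(\Omega)$. The identities
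\[
\varphi(g)=\varphi(gh)*p^{-1},\qquad\varphi^{-1}(y)=\varphi^{-1}(y*p)\,h^{-1}
\]
now show that $\varphi$ and $\varphi^{-1}$ are defined at $1$ and send $1$ to $1$. Put $\iota=\varphi^{-1}\circ r$, and let $\Rc'$ be a rational lift of $\varphi$ to $\End(V\otimes V)$ with $\Rc'(1)=1$. It satisfies (\ref{braid}) by density.
\end{proof}

We now prove Theorem~\ref{lie}. We use Lie's classification (see~\cite{Hof}): if $\mathfrak{b}$ is a subalgebra of codimension one, the quotient by the largest ideal contained in $\mathfrak{b}$ is isomorphic to a subalgebra of $\mathfrak{sl}_2$. In particular $\mathfrak{b}$ gives a nonzero homomorphism to $\mathfrak{sl}_2$. By Ado's theorem $\mathfrak{g}$ has a faithful representation. Exponentiating near the identity, we may repeat the construction of Section~\ref{construct}, which gives the three existence statements.

Conversely, let $R$ be an effective local solution and apply Lemma~\ref{weil}. The Hamiltonian of $R$ at $X$ differs by a scalar from that of $R'$ at $d\iota(X)$, so $\dim G>0$ and $N\geqslant2$. If $R$ is dualizable then so is $R'$, and Proposition~\ref{needs} gives a subgroup $B$ of codimension one. By density $d\iota(\mathfrak{g})\not\subset\Lie(B)$, so the preimage of $\Lie(B)$ has codimension one in $\mathfrak{g}$.

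If $R$ is spectrally effective, then $\mathfrak{g}$ embeds in $\Lie(G)/\Lie(G_0)$ by Proposition~\ref{invisible}. By the definition of $G_0$ and Lie's classification, this quotient embeds in the direct sum of the abelian Lie algebra $\Lie(G/[G,G])$ and copies of $\mathfrak{sl}_2$. Hence $\mathfrak{g}$ embeds in some $\mathfrak{sl}_2^{\oplus k}$, and the proof is complete.

\end{document}
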